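\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\R}{R}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\iso}{\mathcal{I}_\ff}
\newcommand{\frf}{\phi_\ff}
\newcommand{\gf}{\Gamma_\ff}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{step}{Step}

\begin{document}

\title[The regularity criterion for the non-$\mathfrak F$-graph]{A short proof
of the regularity criterion for the non-$\mathfrak F$-graph of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini and Nemmi characterized the hereditary saturated formations $\ff$ of
finite soluble groups for which the isolated vertices of the non-$\ff$-graph are
always the elements common to all maximal $\ff$-subgroups. We give a short proof
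of their criterion. It rests on one lemma: the isolated vertices lying in a
coset of an abelian normal subgroup generate a subgroup that consists of
isolated vertices.
\end{abstract}

\maketitle

\section{Introduction}

Fix a class $\ff$ of finite groups, and join two elements of a finite group $G$
when the subgroup they generate does not belong to $\ff$. The isolated vertices
form the set
\[
\iso(G)=\{x\in G\mid \gen{x,g}\in\ff\text{ for all }g\in G\},
\]
and the graph induced on the other elements is the \emph{non-$\ff$-graph}
$\gf(G)$ of \cite{ln}. The classes $\mathfrak A$, $\mathfrak N$ and
$\mathfrak S$ of abelian, nilpotent and soluble groups give the non-commuting,
non-nilpotent and non-soluble graphs. In these three cases $\iso(G)$ is,
respectively, the centre, the hypercentre \cite{az} and the soluble radical
$\R(G)$ \cite{gkps}. Each time it equals $\frf(G)$, the intersection of the
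subgroups of $G$ that are maximal among those in $\ff$. Following \cite{ln}, a
\emph{hereditary} (that is, subgroup-closed) class is called \emph{regular} if
$\iso(G)=\frf(G)$ in every finite group.

\medskip

A \emph{formation} is a class closed under quotients and subdirect products. It
is \emph{saturated} if it contains $G$ as soon as it contains $G/\Phi(G)$. A
group outside $\ff$ is \emph{strongly critical} for $\ff$ if all its proper
subgroups and proper quotients lie in $\ff$. Our purpose is to give a simpler
proof of the following theorem of Lucchini and Nemmi \cite[Theorem 1]{ln}.

\begin{thm}\label{main}
For a hereditary saturated formation $\ff$ with
$\mathfrak A\subseteq\ff\subseteq\mathfrak S$, the following are equivalent:
\begin{enumerate}
\item $\ff$ is regular;
\item $G/\soc(G)$ is cyclic whenever $G$ is a finite soluble group that is
strongly critical for $\ff$.
\end{enumerate}
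\end{thm}

Murashka \cite{mu} has since described these formations explicitly, using
Theorem~\ref{main} as an ingredient. We know of no proof of the theorem other
than the original one. That proof analyses a smallest group with
$\iso(G)\neq\frf(G)$ in seven steps, five of which use the equality
$\iso=\frf$ in smaller groups. It also calls on a description of the elements
that belong to generating pairs of a primitive soluble group, and on results of
Skiba \cite{sk} about $\frf(G)$.

Here that induction is replaced by Lemma~\ref{coset}, which holds whether or not
$\ff$ is regular. Two applications of the lemma show that the relevant socle
consists of isolated vertices, and one application of (2) finishes the proof.
Two ideas are taken from \cite{ln}. The count of complements in
Lemma~\ref{coset} is the one used for \cite[Proposition 8]{ln}, and the passage
from an isolated vertex to a commutator comes from Step~4 of the original proof.
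The reduction to primitive groups is standard and is also used there.

As in \cite{ln}, insoluble groups are handled by the theorem of Guralnick,
Kunyavski\u{\i}, Plotkin and Shalev (Theorem~\ref{radical} below). This cannot
be avoided, since that theorem is exactly the case $\ff=\mathfrak S$ of
Theorem~\ref{main}.

\medskip

As a by-product, Lemma~\ref{coset} also shortens the proof of
\cite[Theorem 4]{ln}.

\begin{thm}\label{conn}
If a formation $\ff$ as in Theorem~\ref{main} is regular, then $\gf(G)$ is
connected for every finite group $G$.
\end{thm}

The empty graph counts as connected. The connectivity arguments in \cite{ln} and
\cite{ln2} depend on the theorem of Crestani and Lucchini \cite{cl} that the
generating graph of a finite soluble group is connected. Ours does not. It is
given in Section~\ref{sec:conn} and plays no part in the proof of
Theorem~\ref{main}.

\section{Preliminary results}

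From now on groups are finite, and $\ff$ is a hereditary saturated formation
with $\mathfrak A\subseteq\ff\subseteq\mathfrak S$. The set $\iso(G)$ is
invariant under conjugation. An isolated vertex stays isolated in every subgroup
containing it, and its image is isolated in every quotient.

\begin{thm}[{\cite[Theorem 1.1]{gkps}}]\label{radical}
An element $x\in G$ belongs to $\R(G)$ if and only if $\gen{x,g}$ is soluble for
all $g\in G$.
\end{thm}

Call $G$ a \emph{boundary group} if $G$ is soluble, $G\notin\ff$, and all proper
quotients of $G$ lie in $\ff$. Every soluble group outside $\ff$ has a boundary
quotient, namely a smallest quotient outside $\ff$. The structure of these
groups is classical.

\begin{lemma}\label{boundary}
Let $G$ be a boundary group and $N=\soc(G)$.
\begin{enumerate}
\item[(a)] $C_G(N)=N$, and $N$ is the only non-trivial abelian normal subgroup
of $G$.
\item[(b)] Every proper subgroup $T$ with $NT=G$ is a complement of $N$.
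\item[(c)] $N$ has at most $|N|$ complements, and their intersection is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ff$ is a formation, $N$ is the only minimal normal subgroup of $G$.
Since $\ff$ is saturated, $\Phi(G)=1$. So some maximal subgroup $S$ does not
contain $N$, and $S$ is core-free. By Galois' theorem on primitive soluble
groups \cite[A, 15.6]{dh}, $C_G(N)=N$ and the complements of $N$ are exactly the
conjugates $S^n$, $n\in N$. This gives (c). A non-trivial abelian normal
subgroup contains $N$ and centralizes it, which gives (a). In (b), $N\cap T$ is
normal in $NT=G$ and different from $N$, so it is trivial.
\end{proof}

\begin{lemma}\label{coset}
Let $A$ be an abelian normal subgroup of $G$, let $X$ be a non-empty subset of a
coset of $A$, and let $g\in G$. If $\gen{x,ga}\in\ff$ for all $x\in X$ and
$a\in A$, then $\gen{X,g}\in\ff$.

In particular, if $X\subseteq\iso(G)$, then $\gen{X,g}\in\ff$ for every
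$g\in G$.
\end{lemma}

\begin{proof}
Replacing $G$ by $\gen{X,g}$ and $A$ by $A\cap\gen{X,g}$, we may assume that
$G=\gen{X,g}$. Then $G=A\gen{x,g}$ for each $x\in X$, so $G/A\in\ff$ and $G$ is
soluble. Suppose that $G\notin\ff$. Our assumptions pass to quotients, so we may
take $G$ to be a boundary group. As $G/A\in\ff$, we have $A\neq1$, whence
$A=\soc(G)$. As $G$ is not cyclic, $X$ contains an element $x\neq1$.

For each $a\in A$, the subgroup $\gen{x,ga}$ supplements $A$ and lies in $\ff$,
so it is a complement of $A$. A complement contains only one element of the
coset $gA$. Thus we have found $|A|$ distinct complements, all containing $x$.
This contradicts Lemma~\ref{boundary}(c).
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (1), and let $G$ be soluble and strongly critical, with socle $N$. Then
$G$ is a boundary group. The complements of $N$ lie in $\ff$ and are maximal
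subgroups of $G$, so $\iso(G)=\frf(G)=1$ by Lemma~\ref{boundary}(c). Hence for
$1\neq n\in N$ there is $g\in G$ with $\gen{n,g}\notin\ff$. This forces
$\gen{n,g}=G$, so $G/N$ is cyclic.

\medskip

Now assume (2), and let $G$ be any group. Each $g\in G$ lies in a maximal
$\ff$-subgroup, which also contains $\frf(G)$. Hence $\frf(G)\subseteq\iso(G)$.
For the reverse inclusion it is enough to show that $\gen{x,H}\in\ff$ whenever
$x\in\iso(G)$ and $H$ is an $\ff$-subgroup of $G$.

Suppose that $\gen{x,H}\notin\ff$. By Theorem~\ref{radical}, this group is
contained in $\R(G)H$, so it is soluble. Passing to a boundary quotient of it,
we may assume that $G=\gen{x,H}$ is a boundary group. Then $x\neq1$, because
$H\in\ff$. Put $N=\soc(G)$.

\begin{step}
$N\gen{g}\in\ff$ for every $g\in G$.
\end{step}

\begin{proof}
The set $X=N\cap\iso(G)$ contains a non-trivial element. This is clear if
$x\in N$. Otherwise $x^n\neq x$ for some $n\in N$, and Lemma~\ref{coset},
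applied to $\{x,x^n\}\subseteq xN$, shows that $x^{-1}x^n\in X$. Since $X$ is
invariant under conjugation, it generates $N$. Now apply Lemma~\ref{coset}
to $X$.
\end{proof}

Choose $K$ minimal subject to $N\leq K\leq G$ and $K\notin\ff$. Let $\ov K$ be a
boundary quotient of $K$, and let $\ov N$ be the image of $N$ in it.

\begin{step}
$\ov K$ is strongly critical, with socle $\ov N$.
\end{step}

\begin{proof}
Since $K/N\leq G/N\in\ff$, we have $\ov N\neq1$, so $\ov N=\soc(\ov K)$. Let
$T<\ov K$. If $\ov NT<\ov K$, then $\ov NT\in\ff$ by the choice of $K$. If
$\ov NT=\ov K$, then $T\cong\ov K/\ov N$ by Lemma~\ref{boundary}(b). In both
cases $T\in\ff$.
\end{proof}

By (2), $\ov K$ is the image of $N\gen g$ for some $g\in K$. Step~1 then gives
$\ov K\in\ff$, a contradiction. This proves Theorem~\ref{main}.\qed

\section{Connectedness of $\gf$}\label{sec:conn}

We need one more standard fact, whose second case goes back to \cite{sk}.

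\begin{lemma}\label{supp}
Let $M\unlhd T\leq G$ with $T/M\in\ff$. If $M\leq Z(T)$ or $M\leq\frf(G)$, then
$T\in\ff$.
\end{lemma}

\begin{proof}
A minimal supplement $U$ of $M$ in $T$ satisfies $U\cap M\leq\Phi(U)$, so
$U\in\ff$. In the first case $T$ is a quotient of $M\times U$. In the second, a
maximal $\ff$-subgroup of $G$ containing $U$ contains $MU=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
We use induction on $|G|$, the case $G=1$ being trivial. If two cosets of a
normal subgroup $M$ are adjacent in $\gf(G/M)$, then any two representatives of
them are adjacent in $\gf(G)$. So for $M\neq1$ the inductive hypothesis gives:
\begin{itemize}
\item[$(*)$] the elements of $G$ whose images are vertices of $\gf(G/M)$ lie in
a single component of $\gf(G)$.
\end{itemize}
By Lemma~\ref{supp}, every vertex of $\gf(G)$ maps to a vertex of
$\gf(G/\frf(G))$. We may therefore assume that $\iso(G)=\frf(G)=1$. By
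\cite[Theorem 6.4]{gkps}, for any $y_1,y_2\notin\R(G)$ there is $s\in G$ such
that $\gen{y_1,s}$ and $\gen{y_2,s}$ are both insoluble. This settles the case
$\R(G)=1$, so let $A\neq1$ be an abelian normal subgroup of $G$. Put
\[
C=C_G(A),\qquad B=\{b\in G\mid A\gen b\notin\ff\}.
\]
The set $B$ is a union of cosets of $A$, invariant under conjugation and
disjoint from $C$. Every non-trivial element of $A$ has a neighbour, necessarily
in $B$. In particular $B\neq\emptyset$ and $C<G$.

\smallskip

\emph{The set $B$ lies in a single component $\Omega$.} For $b\in B$, put
$X_b=\{a\in A\mid\gen{a,b}\in\ff\}$. Let $\gen t$ be cyclic of order $|G|$, with
$t$ acting on $A$ as $b$ does. Given $a\in X_b$, let $V$ be the normal closure
of $a$ in $\gen{a,b}$. Then $V\rtimes\gen t$ embeds in $\gen{a,b}\times\gen t$
via $t\mapsto(b,t)$, so it lies in $\ff$. For each $a'\in A$ it maps onto
$\gen{a,ba'}$ via $t\mapsto ba'$. Lemma~\ref{coset} now gives
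$\gen{X_b,b}\in\ff$, so $\gen{X_b}<A$. Since two proper subgroups cannot cover
$A$, any two elements of $B$ have a common neighbour.

\smallskip

\emph{Every $x\notin C$ lies in $\Omega$.} Choose $a\in A$ with $x^a\neq x$. If
$x$ had no neighbour in $B$, neither would $x^a$, and Lemma~\ref{coset} would
give $\gen{x,x^a,b}\in\ff$ for all $b\in B$. The non-trivial element $x^{-1}x^a$
of $A$ would then have no neighbour in $B$, which is false.

\smallskip

\emph{Every non-trivial $x\in C$ lies in $\Omega$.} Let $y$ be a neighbour of
$x$. If $y\notin C$, we are done. Otherwise $A$ is central in $A\gen{x,y}$, so
$xA$ is a vertex of $\gf(G/A)$ by Lemma~\ref{supp}. By regularity $\iso(G/A)$ is
then a proper subgroup of $G/A$, and so is $C/A$. Choose $zA$ outside both. Then
$z\in\Omega$, and $(*)$ gives $x\in\Omega$.
\end{proof}

\end{document}
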